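# The onset of risk in a slowly changing environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population diffusing through fluctuating resources grows fastest at one diffusivity, $\lambda_m$, and localizes below another, $\lambda_c$. For the parabolic Anderson model with Ornstein–Uhlenbeck noise of correlation time $\tau$, Gueudré and Martin argued that $\lambda_m<\lambda_c$, with $\lambda_c\sim\tau$ and $\lambda_m\sim1/\tau$. We prove that on $\mathbb Z^d$, $d\ge3$, the optimum is always strictly localized, but that both scaling laws fail. As $\tau\to\infty$ the transition converges to a finite value, which we give exactly in terms of the best constant of a discrete Gagliardo–Nirenberg inequality. The optimum lies at $\lambda_m=\tau^{-1/2+o(1)}$, and we obtain the leading asymptotics of its growth rate.

---

Moving has two effects on a population, or on a portfolio. It changes the return, since rich patches must be found and then harvested. It also changes the risk, since a population that moves too little comes to depend on a few patches. How much mobility each goal requires depends on how long the patches last.

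The existence of an optimal mobility under coloured noise was pointed out in [2] and studied in mean field in [3]. Gueudré and Martin [1] extended the discussion to lattices and regular graphs. They concluded that optimal growth is localized, and that the optimum and the transition separate as $1/\tau$ and $\tau$. Their ordering argument leaves open the case of equality, and their scalings are heuristic. The mean-field estimate of [3] instead suggests a transition of order one in the normalization used here.

Rigorous work on time-correlated noise covers the large-diffusion limit [4], weak coupling with correlations of finite range [5], and criteria for localization in mixing fields [6]. Much more is known without time correlations. There the moment of order $1+2/d$ is the critical one [7–9], and the near-critical behaviour is partly understood [10]. To our knowledge, none of these results gives the value of the transition point.

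This Letter determines that value for slow environments. We first state the results and explain their mechanism. The longer proofs are in the appendices.

The model is that of [1], on $\mathbb Z^d$ with $d\ge3$:
$$\partial_t\phi=\lambda\Delta\phi+\nu\phi,\qquad \phi(\cdot,0)=1,\qquad \Delta f(x)=\frac1{2d}\sum_{|e|=1}\big(f(x+e)-f(x)\big).\tag{1}$$
The resources $\nu$ are centred, stationary and Gaussian, with
$$\langle\nu(x,t)\nu(y,s)\rangle=\delta_{xy}\,\gamma(t-s),\qquad\gamma(t)=v^2e^{-|t|/\tau},\qquad v^2=\frac{\sigma^2}{2\tau}.$$
The strength $\sigma^2=\int\gamma$ is fixed. Let $E$ be the expectation over a simple random walk $X$ of jump rate $\lambda$ started at $0$. By the Feynman–Kac formula and time reversal, $\phi(0,t)$ has the law of
$$Z_t=E\big[e^{H_t}\big],\qquad H_t=\int_0^t\nu(X_s,s)\,ds .$$
Put $W_t=Z_t/\langle Z_t\rangle$. The typical and mean growth rates are
$$c(\lambda)=\limsup_{t\to\infty}\frac{\langle\log Z_t\rangle}t\ \le\ \bar c(\lambda)=\lim_{t\to\infty}\frac{\log\langle Z_t\rangle}t .$$
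As in [1], *localized* means $c<\bar c$. We do not assume that the transition is unique, so we define
$$\lambda_c^-=\inf\{\lambda>0:c=\bar c\},\qquad\lambda_c^+=\sup\{\lambda>0:c<\bar c\}.$$

Write $|f|_p$ for the norm of $\ell^p(\mathbb Z^d)$, and set
$$\mathcal D(f)=(f,-\Delta f),\qquad S_d=\sup_{|f|_2=1}\frac{|f|_4^4}{\mathcal D(f)},\qquad p_*=1+\frac2d .$$
The constant $S_d$ also fixes the excitation threshold of the discrete nonlinear Schrödinger equation [11].

**Theorem 1.** *For every $d\ge3$,*
$$\lim_{\tau\to\infty}\lambda_c^-=\lim_{\tau\to\infty}\lambda_c^+=\lambda_\infty:=\Big(1+\frac2d\Big)\frac{\sigma^2S_d}2 .\tag{2}$$

**Theorem 2.** *For every $\tau>0$, every local maximum $\lambda_m>0$ of $c$ satisfies $c(\lambda_m)<\bar c(\lambda_m)$. For large $\tau$ a global maximum exists, and every global maximum satisfies*
$$\frac{(\log\tau)^{-K}}{\sqrt\tau}\le\lambda_m\le K\sqrt{\frac{\log\tau}\tau},\qquad c(\lambda_m)=(1+o(1))\,\sigma\sqrt{\frac{d\log\tau}{2\tau}},\tag{3}$$
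*where $K$ depends only on $d$ and $\sigma$.*

Let $G$ be the Green function of $-\Delta$. Testing $f=\delta_0$, and using the Cauchy–Schwarz bound $f(x)^2\le G(0)\mathcal D(f)$, gives $1\le S_d\le G(0)$. For $d=3$ and the value $\sigma^2=1/2$ of [1], this places $\lambda_\infty$ between $0.41$ and $0.64$.

*The optimum is localized.* Appendix A shows that $\bar c$ is convex and positive, and tends to $0$ at infinity. Its right derivative $\bar c'_+$ is therefore strictly negative everywhere.

Next, $e^{\lambda t}Z_t$ is a power series in $\lambda$ with positive coefficients. Hence $c+\lambda$ is convex in $\log\lambda$. So $c$ is continuous on $(0,\infty)$ and its one-sided derivatives obey $c'_-\le c'_+$. At a local maximum $c'_-\ge0$, and thus $c'_+\ge0$. If $c=\bar c$ held there, the inequality $c\le\bar c$ would give $c'_+\le\bar c'_+<0$, a contradiction.

This proves the first claim of Theorem 2. It makes the argument of [1,3] strict and needs no differentiability assumption.

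*Rare patches and the behaviour of $\lambda_c$.* Take $f$ finitely supported with $|f|_2=1$. The arithmetic–geometric mean inequality on each edge gives $\sum f^2\Delta\phi/\phi\ge-\mathcal D(f)$. By Eq. (1),
$$\sum_xf(x)^2\log\phi(x,t)\ge\int_0^t(\nu(\cdot,s),f^2)\,ds-\lambda t\,\mathcal D(f).$$
The integral is Gaussian, with variance at least $\sigma^2(t-\tau)|f|_4^4$. Jensen's inequality for the weights $f^2$ then gives, for all $p>0$ and all $\tau$,
$$\liminf_{t\to\infty}\frac{\log\langle Z_t^p\rangle}{pt}\ge\frac{p\sigma^2}2|f|_4^4-\lambda\mathcal D(f).\tag{4}$$
Thus rare, long-lived patches dominate the $p$-th moment when $\lambda<p\sigma^2S_d/2$. This is a self-trapping effect, as for a polaron. A related effect is known for moments in catalytic media [12].

The next two statements show that the moment that matters is $p_*$, and that nothing else causes localization at large $\tau$.

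**Proposition 1** (Appendix B). *For any $\lambda,\tau>0$, if $\limsup_t t^{-1}\log\langle W_t^{p_*}\rangle>0$, then $c<\bar c$.*

**Proposition 2** (Appendix C). *Let $p_*<p\le2$ and $\lambda_1>p\sigma^2S_d/2$. If $\lambda\ge\lambda_1$ and $\lambda\tau$ exceeds a constant depending only on $d$, $p$ and $\lambda_1/\sigma^2$, then $\sup_n\langle W_{nT}^p\rangle<\infty$ for some $T>0$, and $c=\bar c$.*

Proposition 1 is the coloured-noise counterpart of results in [8,9]. Proposition 2 is the main step, because it reaches the threshold of Eq. (4) with no loss in the constant. Appendix D also shows, independently of both propositions, that
$$\sup_{\lambda\le2\lambda_\infty}c(\lambda)\le C\sqrt{(\log\tau)/\tau}\qquad\text{for large }\tau.\tag{5}$$

Theorem 1 follows. Letting $p\downarrow p_*$ in Proposition 2 gives $\limsup\lambda_c^+\le\lambda_\infty$. Now fix $\lambda'<\lambda_\infty$. For a suitable $f$, the right side of Eq. (4) at $p=p_*$ is at least some $\psi>0$, for all $\lambda\le\lambda'$ and all $\tau$. If $c=\bar c$ at such a $\lambda$, Proposition 1 forces $\bar c\ge\psi$. This contradicts Eq. (5) for large $\tau$. Hence $\liminf\lambda_c^-\ge\lambda_\infty$.

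The same statements show that for $\lambda_\infty<\lambda<\sigma^2S_d$ and large $\tau$, the population is delocalized although $\langle W_t^2\rangle$ grows exponentially. A second-moment criterion would overestimate the transition by the factor $2d/(d+2)$.

*Behaviour of $\lambda_m$.* Eq. (3), proved in Appendix D, has a simple interpretation. Staying on a site costs $\lambda$ per unit time, while the resources have size $v\propto\tau^{-1/2}$. Raising $\lambda$ therefore costs little until it approaches $v$, and it makes distant patches cheaper to reach. The optimum is set by the amplitude of the resources and not by their inverse lifetime. The population chooses among $\tau^{d/2+o(1)}$ sites, the best of which offers about $v\sqrt{d\log\tau}$.

To summarize, a diffusivity just above $\lambda_\infty$ prevents localization in every sufficiently slow environment. The safe and the optimal strategies do separate, but by a factor $\tau^{1/2+o(1)}$ in place of $\tau^2$. We have not treated random regular graphs, on which [1] measured the $\tau$ dependence numerically. Whether $\lambda_c^-=\lambda_c^+$ at finite $\tau$ also remains open.

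## Appendix A: The path integral and Gaussian bounds

Throughout, $C$ and $\kappa$ are large and small positive constants that may change from line to line. The probability $\mathbb P$ and the norms $\|\cdot\|_p$ refer to the noise. Distances on the lattice are in the supremum norm.

*The averaged walk.* We have $z_t:=\langle Z_t\rangle=Ee^{A_t}$, where
$$A_t=\frac12\int_0^t\!\!\int_0^t\gamma(s-u)\,1\{X_s=X_u\}\,ds\,du .$$
Let $\tilde E_t$ and $\tilde P_t$ refer to the walk weighted by $e^{A_t}/z_t$. The interaction across any given time lies between $0$ and $\sigma^2\tau/2$. With $C_0=e^{\sigma^2\tau/2}$, this gives
$$z_tz_s\le z_{t+s}\le C_0z_tz_s.\tag{A1}$$
So $\bar c$ exists, and $0<\log z_t\le t\bar c\le\log(C_0z_t)$. At fixed $t$, $z_t\to1$ as $\lambda\to\infty$. Hence $\bar c\to0$ in that limit.

Expand $e^{A_t}$ and write each indicator as a Fourier integral. This represents $e^{A_t}$ as a mixture of the functionals $\exp(i\int k_s\cdot dX_s)$, with a finite positive measure $m_t(dk)$ independent of $\lambda$. Therefore
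$$z_t=\int\exp\Big[-\frac\lambda d\int_0^t\sum_j(1-\cos k_s^j)\,ds\Big]\,m_t(dk).$$
It follows that $\log z_t$, and hence $\bar c$, is convex and nonincreasing in $\lambda$.

Inserting $e^{\theta X_s^j}$ shifts $k^j$ by $-i\theta$ on $[0,s]$, as in [13]. Since $\operatorname{Re}\cos(k-i\theta)\le\cos k+\cosh\theta-1$,
$$\tilde E_t\,e^{\theta X_s^j}\le e^{\lambda s(\cosh\theta-1)/d}\qquad(s\le t).\tag{A2}$$

Finally, Gaussian integration by parts gives $|\partial_t\langle\log Z_t\rangle|\le\sigma^2/2$. We may therefore compute $c$ along the multiples of any fixed time.

*Three known inequalities.*

**(G1)** Let $Y$ be a supremum of affine functionals of $\nu$ with variances at most $s^2$, or the logarithm of a positive mixture of their exponentials. Gaussian concentration gives $\langle e^{\theta(Y-\langle Y\rangle)}\rangle\le e^{\theta^2s^2/2}$. In particular, $N$ such variables satisfy $\langle\max Y_i\rangle\le\max\langle Y_i\rangle+s\sqrt{2\log N}$.

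**(G2)** For centred jointly Gaussian variables $g_f$ and constants $a_f$,
$$\Big\langle\exp\sup_f\big(g_f+a_f-\tfrac12\operatorname{Var}g_f\big)\Big\rangle\le\exp\Big\langle\sup_f(g_f+a_f)\Big\rangle .$$
This is the Gaussian infimum-convolution inequality [14], applied to $\sup_f(g_f+a_f)$.

**(G3)** If $F_k\ge0$ depends only on $\nu$ at times in $[(k-1)T,kT]$, then
$$\Big\langle\prod F_k\Big\rangle\le\prod\|F_k\|_s,\qquad s=1+\frac2{1-e^{-T/\tau}} .$$
Indeed, [15] proves this whenever $\operatorname{Var}\sum g_k\le s\sum\operatorname{Var}g_k$ for all linear functionals $g_k$ of the respective blocks. By the Markov property, the correlation of $g_k$ and $g_l$ is at most $e^{-(|k-l|-1)T/\tau}$, which gives that condition. For $T\ge\tau$ we may take $s=5$.

*Eigenvalues.* For a finite box $\Lambda$, let
$$\mu^\lambda_\Lambda(w)=\sup\big\{(w,f^2)-\lambda\mathcal D(f):\ |f|_2=1,\ \operatorname{supp}f\subset\Lambda\big\}.$$
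The propagator of $\lambda\Delta+w(\cdot,s)$, killed outside $\Lambda$, has $\ell^2$ operator norm at most
$$\exp\int\mu_\Lambda^\lambda(w(\cdot,s))\,ds.\tag{A3}$$
By Young's inequality,
$$\operatorname{Var}\int(\nu(\cdot,s),f_s^2)\,ds\le\sigma^2\int|f_s|_4^4\,ds.\tag{A4}$$

*Self-intersections.* For the walk of rate 1, let $l_s(x)$ be the local time and $I_T=|l_T|_2^2$. Then for some $\kappa>0$,
$$\sup_{T>0}E\,e^{\kappa I_T/T}<\infty.\tag{A5}$$
We use a Tanaka-type formula. Since $\Delta G=-\delta_0$ and $I_s=2\int_0^sl_u(X_u)\,du$, the process
$$M_s=(G*l_s)(X_s)-G(0)s+I_s/2$$
is a martingale. For $d\ge3$ the gradient of $G$ is in $\ell^2$. The jumps of $M$ are therefore at most $C\sqrt{I_s}\le CT$. For $0<\theta\le1$, the exponential supermartingale gives $E\exp(\theta M_T/T-C\theta^2I_T/T)\le1$. Now use $M_T\ge I_T/2-G(0)T$ and take $\theta$ small.

## Appendix B: The localized phase

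We prove Proposition 1 by coarse graining and a change of measure [16], combined with size biasing [17]. Here $\lambda$ and $\tau$ are fixed. We let $T\to\infty$ along a sequence on which $\langle W_T^{p_*}\rangle\ge e^{\delta T}$, with $\delta>0$.

*A rare event.* Jensen's inequality gives $\langle W_T^p\rangle\le e^{p^2\sigma^2T/2}$ for $p\ge1$. So values of $W_T$ outside $[1,e^{CT}]$ contribute at most 2 to $\langle W_T^{p_*}\rangle$. A dyadic decomposition then yields $u\in[1,e^{CT}]$ with
$$u^{p_*}\pi\ge e^{\delta T/2},\qquad \pi:=\mathbb P(W_T\ge u).$$
Set $M=\lceil T/(u\pi)\rceil$ and $N=MT$. Since $u\pi\le1$,
$$M\le e^{CT},\qquad M^{1+d/2}\pi\le(2T)^{1+d/2}(u^{p_*}\pi)^{-d/2}\le(2T)^{1+d/2}e^{-d\delta T/4}.\tag{B1}$$

Tile space by cubes $b$ of side $L=\lceil T^2\sqrt N\rceil$. Cut time into blocks of length $N$, each made of $M$ windows of length $T$. Call $(k,b)$ *marked* if, in some window of block $k$, the translate of $W_T$ started from some site of $b$ or of a neighbouring cube is at least $u$. By (B1),
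$$\mathbb P\big((k,b)\text{ marked}\big)\le M(3L)^d\pi\to0 .$$

*The change of measure.* Write $Z_{nN}=\sum_{\mathbf b}Z_{\mathbf b}$, where $b_k$ is the cube containing $X_{kN}$. Fix a small $\varepsilon>0$. Let $g_{\mathbf b}$ contain one factor $\varepsilon$ for each $k<n$ such that $(k,b_k)$ is marked, block $k$ being $[kN,(k+1)N]$. By (G3), $\langle g_{\mathbf b}^{-1}\rangle\le2^n$ for large $T$. Hence
$$\langle Z_{nN}^{1/2}\rangle\le2^{n/2}\sum_{\mathbf b}\langle g_{\mathbf b}Z_{\mathbf b}\rangle^{1/2}.\tag{B2}$$

For a fixed path, weighting the noise by $e^{H-A}$ shifts $\nu(x,t)$ by $\int\gamma(t-s)1\{X_s=x\}\,ds$. Inside a window $J$, this shift is at least the one obtained by integrating over $s\in J$ only.

Let $q_J$ be the probability, under this smaller shift, that the translate of $W_T$ in $J$ started from the position of the path is at least $u$. It depends only on the increments of $X$ in $J$, and
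$$\tilde E_T\,q_J=\langle W_T;W_T\ge u\rangle\ge u\pi .$$
Marking is increasing in $\nu$. Apply (G3) first to the blocks and then to the windows. The weighted mean of $g_{\mathbf b}$ is then at most $\prod_k\psi_k$, where
$$\psi_k=\varepsilon+1_{\mathcal F_k}+\prod_{J\subset\text{block }k}(1-q_J)^{1/25}.$$
Here $\mathcal F_k$ is the event that, at the start of some window of block $k$, the path is farther than $L$ from $X_{kN}$.

By (A2) with $\theta=N^{-1/2}$, we have $\tilde P_N(\mathcal F_0)\le CMe^{-T^2}\to0$. Under $\tilde P_N$, given the earlier increments, the increments in a window have density at least $C_0^{-2}$ with respect to $\tilde P_T$. The product in $\psi_0$ therefore has mean at most $(1-u\pi/(25C_0^2))^M\to0$. So $\tilde E_N\psi_0\le\varepsilon+o(1)$.

Now cut the interaction at the multiples of $N$, as in (A1). Eq. (B2) becomes
$$\langle W_{nN}^{1/2}\rangle\le\Big[\sum_{b'}\Big(2C_0\max_{x\in b}\tilde E_N[\psi_0;\,x+X_N\in b']\Big)^{1/2}\Big]^n .$$
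The $3^d$ cubes closest to $b$ contribute at most $3^d(2C_0\varepsilon)^{1/2}+o(1)$. By (A2), the expectation for any other cube is at most $Ce^{-T^2(|b'-b|-1)}$. For small $\varepsilon$ and large $T$, the bracket is below $1/2$. Jensen's inequality gives $c\le\bar c-(2\log2)/N$. ∎

## Appendix C: The delocalized phase

We prove Proposition 2. The propagator over a small fraction of $\tau$ is shown to be close to a multiple of the heat kernel in $L^p$. The memory of the noise is then removed by a renewal expansion. Renewal structures serve a similar purpose in the second-moment analyses of [5,18].

Rescale time so that $\lambda=1$. This replaces $(\sigma^2,\tau)$ by $(\sigma^2/\lambda,\lambda\tau)$. Fix $q>p$ and $\chi\in(0,1)$, depending only on $d$, $p$ and the original ratio $\lambda_1/\sigma^2$, such that
$$q\sigma^2S_d/2\le1-\chi.\tag{C1}$$
All constants below depend only on $d,p,q,\chi$.

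Put $T=\eta\tau$, with $\eta$ a small constant, and $L=\lceil\sqrt T\rceil$. Block $k$ is the time interval $[(k-1)T,kT]$. Tile space by cubes $b$ of side $L$, with indicator functions $1_b$. Let $U_k$ be the propagator of Eq. (1) over block $k$, let $P=e^{T\Delta}$, and let $a=EA_T\in[0,C]$. For operators on $\ell^2$, $|\cdot|$ is the operator norm and $|\cdot|_{\rm HS}$ the Hilbert–Schmidt norm.

### 1. One block

Let $G_t(x)$ be the transition probability of the walk, so that $G_t(x)\le G_t(0)\asymp(1+t)^{-d/2}$. Let $E^\circ$ refer to two independent walks $X,X'$ from $0$, conditioned on $X_T=X'_T$. Each has density at most $G_T(0)/G_{2T}(0)\le C$ with respect to the free walk. Since $v^2=\sigma^2\eta/(2T)$, Eq. (A5) and Cauchy–Schwarz let us fix $\eta$ so that
$$E^\circ\exp\big[4v^2(I_T+I'_T)/\chi^2\big]\le C.\tag{C2}$$

Write $A,A'$ for the values of $A_T$ on the two walks, and $Q=\iint\gamma(s-u)1\{X_s=X'_u\}\,ds\,du$. Then $A+A'+Q\le v^2(I_T+I_T')$, and
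$$\big\langle|(e^{-a}U_k-P)1_b|_{\rm HS}^2\big\rangle=L^dG_{2T}(0)\,E^\circ\big[e^{A+A'+Q-2a}-e^{A-a}-e^{A'-a}+1\big].$$
The prefactor is bounded. We show that $D=|A-a|+|A'-a|+Q$ is small.

Under $E^\circ$, the event $X_s=X'_u$ has probability $G_{s+u}(0)G_{2T-s-u}(0)/G_{2T}(0)$. Integrating gives $E^\circ Q\le CT^{-1/2}$.

For the free walk, the pairs of times more than $\ell$ apart contribute at most $C\ell^{-1/2}$ to $EA$. The rest of $A$ is the integral over $[0,T]$ of a process bounded by $v^2\ell$, with range of dependence $\ell$. Its variance is at most $C\ell^3/T$. Taking $\ell=T^{1/4}$ gives $E^\circ D\le CT^{-1/8}$.

The bracket above is at most $3\sqrt D\,e^{2D}$ in absolute value. By (C2) and Cauchy–Schwarz,
$$\big\langle|(e^{-a}U_k-P)1_b|_{\rm HS}^2\big\rangle\le CT^{-1/16},\qquad\big\langle|U_k1_b|^2_{\rm HS}\big\rangle\le C.\tag{C3}$$

Let $\hat U_k^r$ be the part of $U_k$ coming from paths that stay within distance $rL$ of their starting point. A free walk fails to do so with probability at most $Ce^{-r}$. The same computation gives
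$$\big\langle|(U_k-\hat U_k^r)1_b|_{\rm HS}^2\big\rangle\le Ce^{-r/2}.\tag{C4}$$

Finally, let $\Lambda$ be a box of side at most $3rL$. Let $w$ have independent centred Gaussian entries of variance at most $v^2$. Bound $e^{2T\mu_\Lambda^\chi(w)/\chi}$ by the trace of $e^{2T(\Delta+w/\chi)}$ killed outside $\Lambda$. By (C2), the mean of this trace is at most $C|\Lambda|G_{2T}(0)\le Cr^d$. Therefore
$$T\langle\mu_\Lambda^\chi(w)\rangle\le\log(Cr^d).\tag{C5}$$

### 2. Products over several blocks

For $t$ in block $k$, define
$$\nu^{k,r}(x,t)=\nu(x,t)-e^{-(t-(k-r)T)/\tau}\,\nu(x,(k-r)T).$$
This field uses only the Wiener increments driving $\nu$ in blocks $k-r+1,\dots,k$. All same-site covariances between such fields lie between $0$ and $\gamma$.

Let $U_k^r$ be $\hat U_k^r$ with $\nu$ replaced by $\nu^{k,r}$. Put $r_0=\lceil(4/\eta)\log T\rceil$ and
$$V_k^{r_0}=e^{-a}U_k^{r_0}-P,\qquad V_k^r=e^{-a}(U_k^r-U_k^{r-1})\quad(r>r_0).$$
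Then $e^{-a}U_k=P+\sum_{r\ge r_0}V_k^r$.

**Lemma.** *There are $\delta\in(0,1)$ and $\varepsilon=\varepsilon(T)\to0$ such that, for distinct $k_1,\dots,k_m$, any $r_i\ge r_0$ and any cubes $b_i$, the product $\Pi=\prod_i|V_{k_i}^{r_i}1_{b_i}|$ satisfies*
$$\|\Pi\|_p\le\prod_i\varepsilon e^{-\delta r_i}.\tag{C6}$$

*Proof.* We interpolate between a bound in $L^q$ and a bound on a small moment.

Let $\Lambda_i$ be the set of sites within distance $r_iL$ of $b_i$. By (A3),
$$\prod_i|U_{k_i}^{r_i}1_{b_i}|\le\exp\sup_f\Big(g_f-\int\mathcal D(f_s)\,ds\Big),\qquad g_f=\sum_i\int_{\text{block }k_i}(\nu^{k_i,r_i}(\cdot,s),f_s^2)\,ds .$$
Here $|f_s|_2=1$, and $f_s$ is supported in $\Lambda_i$ during block $k_i$. By (A4), the definition of $S_d$ and (C1),
$$\tfrac12\operatorname{Var}(qg_f)\le q(1-\chi)\int\mathcal D(f_s)\,ds .$$
This is where the sharp constant enters. Applying (G2) and then (C5),
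$$\Big\|\prod_i|U_{k_i}^{r_i}1_{b_i}|\Big\|_q\le\exp\sum_i\int_{\text{block }k_i}\big\langle\mu^\chi_{\Lambda_i}(\nu^{k_i,r_i}(\cdot,s))\big\rangle\,ds\le\prod_iCr_i^d .$$
Bounding each $V$ by the sum of its two terms gives $\|\Pi\|_q\le\prod Cr_i^d$.

For the small moment, set
$$\zeta_k^r=Te^{\eta-\eta r/2}\max_{x:\ \operatorname{dist}(x,b)\le rL}|\nu(x,(k-r)T)| .$$
Replacing $\nu$ by $\nu^{k,r}$ changes the exponent of each path in $\hat U_k^r1_b$ by at most $e^{-\eta r/2}\zeta_k^r$. By convexity of the exponential,
$$|(U_k^r-\hat U_k^r)1_b|\le e^{-\eta r/2}e^{\zeta_k^r}\,|U_k1_b|_{\rm HS}.$$
Combine this with (C3) and (C4), noting that $T^{-1}\le Ce^{-\eta r_0/4}$. We obtain
$$|V_k^r1_b|\le e^{-\kappa r}F_k\exp(\zeta_k^r+\zeta_k^{r-1}),\qquad\langle F_k^2\rangle\le C.$$
Here $F_k$ depends only on $\nu$ in block $k$, and the term $\zeta_k^{r-1}$ is absent when $r=r_0$.

The sum of all the $\zeta$ occurring in $\Pi$ is a maximum of Gaussian linear functionals. Their coefficients are small, since $vTe^{\eta-\eta r/2}\le CT^{-1/2}e^{-\eta r/4}$ for $r\ge r_0$. At most $2m$ times $(k-r)T$ occur, each at most once for a given $r$, and correlations between these times decay geometrically. So the mean of the sum and the variances of the functionals are at most $Cm$. By (G1), $\langle\exp\sum\zeta\rangle\le C^m$.

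Take $\alpha=1/s$, with $s$ as in (G3). Cauchy–Schwarz and (G3) give $\langle\Pi^\alpha\rangle^{1/\alpha}\le\prod Ce^{-\kappa r_i}$. Since $\alpha<p<q$, Hölder's inequality yields $\|\Pi\|_p\le\prod Cr_i^de^{-\kappa r_i}$. As $r_0\to\infty$, this is (C6). ∎

### 3. The renewal expansion

Let $\phi_0$ be the uniform probability on the cube containing $0$, and $\phi_n=e^{-an}U_n\cdots U_1\phi_0$. Expand each factor as $P+\sum_rV_k^r$. Attach to $V_k^r$ the interval of blocks $(k-r,k]$, and group overlapping intervals into clusters. Isolating the cluster that contains $n$, if there is one, gives
$$\phi_n=P\phi_{n-1}+\sum_{\ell=1}^nB_{n,\ell}\,\phi_{n-\ell}+B_n^0\phi_0.\tag{C7}$$
Here $B_{n,\ell}$ sums the products over $(n-\ell,n]$ whose intervals form one cluster with exactly that union. It depends only on the Wiener increments in those blocks. The term $B_n^0$ covers the case where the cluster extends before time $0$.

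Each product has the form $V^{r_1}P^{j_1}\cdots V^{r_m}P^{j_m}$, with $\sum j_i\le\ell\le\sum r_i$. Insert $\sum_b1_b$ on both sides of every $V^{r_i}$ and $P^{j_i}$. Measured in cubes, the displacement across $V^{r_i}$ is at most $r_i$. Call $y_i$ the displacement across $P^{j_i}$. An exponential moment bound gives
$$|1_{b+y}P^j1_b|\le Ce^{\theta^2j-\theta|y|},\qquad\theta^2=\delta/4 .$$
By (C6), the operator norm of each resulting term has $L^p$ norm at most
$$e^{-\delta\ell/4}\prod_iC\varepsilon\,e^{-\delta r_i/2-\theta|y_i|}.$$

Call $R=\sum(r_i+|y_i|)\ge\ell$ the size of the term. Multiply by $e^{\kappa R}$ and sum over all terms that start in a given cube. The result is at most
$$e^{-\delta\ell/4}\sum_m\binom{\ell-1}{m-1}(C\varepsilon)^m\le C\varepsilon .$$
So the sum $B_{n,\ell,b,R}$ of the terms of size $R$ starting in $b$ satisfies
$$\big\|\,|B_{n,\ell,b,R}|\,\big\|_p\le C\varepsilon e^{-\kappa R}.\tag{C8}$$
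Both its range and the noise it uses lie within $R$ cubes of $b$. The same bound holds for the pieces of $B_n^0$, with $R\ge n$. These bounds also justify the rearrangements above.

### 4. The averaged propagator

The mean $\bar B_\ell=\langle B_{n,\ell}\rangle$ is a convolution with a real, even kernel. Conjugating a piece of size $R$ by $e^{\theta\cdot x}$ costs at most $e^{C|\theta|RL}$, and summing over $b$ costs at most $(2R+1)^d$. By (C8), the Fourier symbol $\beta_\ell(\xi)$ of $\bar B_\ell$ is analytic for $|\operatorname{Im}\xi|\le\kappa/L$, and bounded there by $C\varepsilon e^{-\kappa\ell}$.

Define $\Gamma_0=1$ and $\Gamma_n=P\Gamma_{n-1}+\sum_{\ell\le n}\bar B_\ell\Gamma_{n-\ell}$. Then
$$\sum_n\hat\Gamma_n(\xi)z^n=\Big[1-z\hat P(\xi)-\sum_\ell z^\ell\beta_\ell(\xi)\Big]^{-1},\qquad\hat P(\xi)=e^{-\frac Td\sum_j(1-\cos\xi_j)} .$$
The sum over $\ell$ is $O(\varepsilon)$ on a neighbourhood of a fixed disc $|z|\le z_1$, with $z_1>1$.

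For complex $\xi$ with $L|\xi|$ below a small constant, Rouché's theorem gives exactly one zero $1/\rho(\xi)$ of the denominator in this disc. The ratio $\rho(\xi)/\hat P(\xi)$ is analytic, even, and equal to $1+O(\varepsilon)$. Write $\rho=\rho(0)$, which is real. Cauchy's estimates and the residue theorem give
$$\rho(\xi)=\rho\,\hat P(\xi)\,e^{O(\varepsilon L^2|\xi|^2)},\qquad\hat\Gamma_n(\xi)=(1+O(\varepsilon))\rho(\xi)^n+O(z_1^{-n}).\tag{C9}$$
In the rest of a sufficiently narrow strip, $|\hat P|\le1-\kappa$. There the denominator stays away from zero on a fixed disc of radius larger than 1. Altogether, for $\xi\in[-\pi,\pi]^d$ and $|\theta|\le\kappa/L$,
$$|\hat\Gamma_n(\xi+i\theta)|\le C\rho^n\exp\big[-\kappa n\min(1,L^2|\xi|^2)+CnL^2|\theta|^2\big].$$

Let $f$ be supported in one cube $b$, so that $|f|_1\le L^{d/2}|f|_2$. Apply Plancherel's identity with $\theta=\pm\kappa e_j/(L\sqrt n)$. Use the $\ell^1$ norm of $f$ for $|\xi|\le1/L$ and its $\ell^2$ norm elsewhere. This gives
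$$\sum_{b'}e^{\kappa|b'-b|/\sqrt n}\,|1_{b'}\Gamma_nf|_2^2\le C\rho^{2n}n^{-d/2}|f|_2^2 .$$
Define the norm $\mathcal N(f)=(\sum_b|1_bf|_2^p)^{1/p}$. Hölder's inequality yields
$$\mathcal N(\Gamma_nf)^p\le C\rho^{pn}\omega_n|f|_2^p,\qquad\omega_n=(1+n)^{-d(p-1)/2}.\tag{C10}$$
Because $p>p_*$, the sequence $\omega_n$ is summable.

### 5. The fluctuations

Put $\tilde B=B-\langle B\rangle$. Solving (C7) with $\Gamma$ gives
$$\phi_n=\Gamma_n\phi_0+\sum_{m\le n}\Gamma_{n-m}B_m^0\phi_0+\sum_{\ell\le m\le n}\ \sum_{b,R}\Gamma_{n-m}\tilde B_{m,\ell,b,R}\,\phi_{m-\ell}.\tag{C11}$$
Fix $\ell$ and $R$. Split the last sum into $\ell(2R+1)^d$ classes, according to $m$ modulo $\ell$ and $b$ modulo $2R+1$. Order each class by $m$ and then by $b$. Each $\tilde B$ is centred, and is independent of $\phi_{m-\ell}$ and of all earlier terms in its class. The terms are therefore martingale differences.

For martingale differences in a Hilbert space and $1<p\le2$, one has $\langle|\sum d_i|^p\rangle\le C\sum\langle|d_i|^p\rangle$ [19]. Apply this in each output cube, and set $u_n=\rho^{-pn}\langle\mathcal N(\phi_n)^p\rangle$. By (C8) and (C10), the sum $Y_n$ over one class satisfies
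$$\rho^{-pn}\langle\mathcal N(Y_n)^p\rangle\le\big(C\varepsilon R^de^{-\kappa R}\rho^{-\ell}\big)^p\sum_{m=\ell}^n\omega_{n-m}\,u_{m-\ell}.$$

Let $\Sigma_N=(\sum_{n\le N}u_n)^{1/p}$. Sum over $n\le N$, and use Minkowski's inequality over the classes and over $\ell\le R$. Since $\rho=1+O(\varepsilon)$, this gives
$$\Sigma_N\le C|\phi_0|_2+C\varepsilon\,\Sigma_{N-1}.$$
For large $T$ we conclude that $\Sigma_\infty\le C|\phi_0|_2=CL^{-d/2}$.

Now sum (C11) over space. For $f$ supported within $R$ cubes of some $b$,
$$\Big|\sum_x\Gamma_nf(x)\Big|\le C\rho^n(RL)^{d/2}|f|_2 .$$
The same martingale estimate then gives
$$\Big\|\sum_x\phi_n(x)\Big\|_p\le C\rho^n(1+L^{d/2}\Sigma_\infty)\le C\rho^n .$$
Taking expectations in (C11) instead, and using (C9), we find for large $n$
$$e^{-an}\langle Z_{nT}\rangle=\Big\langle\sum_x\phi_n(x)\Big\rangle=\hat\Gamma_n(0)+O(\varepsilon\rho^n)\ge\rho^n/2 .$$
Since $Z_{nT}\le L^de^{an}\sum_x\phi_n(x)$, it follows that $\sup_n\|W_{nT}\|_p<\infty$.

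By Hölder's inequality, $\mathbb P(W_{nT}\ge1/2)$ is then bounded below. Concentration (G1) forces $\langle\log W_{nT}\rangle\ge-O(\sqrt n)$. Hence $c=\bar c$. ∎

## Appendix D: The position of the optimum

We return to the original units and prove Eqs. (3) and (5). Constants depend only on $d$ and $\sigma$, and $\tau$ is large. Let $\pi(u)$ be the standard Gaussian tail, which satisfies $u\le-(\log\pi)'(u)\le u+1/u$. Define
$$L_0=\Big\lceil\frac{\sqrt\tau}{(\log\tau)^{3/2}\log\log\tau}\Big\rceil,\qquad\pi(h_s)=(sL_0)^{-d},\qquad h=h_1,\qquad t_0=\frac\tau{h^2},\qquad j_0=\frac{L_0}{t_0}.$$
Then $h\sim\sqrt{d\log\tau}$ and $j_0\log\log\tau\asymp v/h$. Moreover,
$$h_s\le h+\frac{d\log s}h\quad(s\ge1),\qquad \frac h2\le h_s\le h+\frac{d\log s}{2h}\quad(s<1\text{ fixed}).\tag{D1}$$

### 1. A strategy

Take $\lambda=v/h$ and divide time into periods of length $t_0$. Suppose a period starts at the site $x$. Select the site of $x+(L_0,2L_0]^d$ where $\nu$ is largest at that moment. Go there along a fixed shortest path during the first $t_0/h^2$ units of time, and then stay.

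The path has at most $2dL_0$ steps. The logarithm of the probability that the walk follows this plan during one period is at least
$$-\lambda t_0-CL_0\log h\ge-Ct_0v/h .$$

Successive cubes are disjoint. Condition on all the selected sites. A selected value then has mean $m$, the expected maximum of $L_0^d$ independent copies of $\nu$, and $m\ge v(h-C/h)$. Its conditional mean decays as $e^{-t/\tau}$ afterwards. Every site has conditional mean at least $-m$ at all times.

The mean resource collected in one period is thus at least $mt_0(1-3/h^2)$. Jensen's inequality gives
$$c(v/h)\ge vh-Cv/h.\tag{D2}$$

### 2. Paths with a given number of jumps

For the standard Gaussian measure, integration by parts gives $\int y^2g^2\le2\int g^2+4\int g'^2$. Apply this to $g=f-\int f$ and use the Poincaré inequality. We obtain
$$\int_{y>u}f^2\le2\pi(u)\int f^2+\frac{12}{u^2}\int f'^2 .$$
The process $\nu(x,\cdot)/v$ has Dirichlet form $\tau^{-1}\int f'^2$. Let $u\ge h/2$ and $\theta=1/(48t_0)$. The Feynman–Kac bound at each site then gives, for any deterministic finite union $\mathcal A$ of segments $\{x\}\times[s,s']$ of total length $|\mathcal A|$,
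$$\Big\langle\exp\Big(\theta\int_{\mathcal A}1\{\nu>vu\}\Big)\Big\rangle\le e^{2\theta\pi(u)|\mathcal A|}.\tag{D3}$$

Let $j=sj_0$, with $s\ge s_0$ for some fixed $s_0\in(0,1]$. Let $O_u$ be the largest time that a path with at most $jt$ jumps can spend where $\nu>vu$, during $[0,t]$. We claim that for every integer $L\ge1$,
$$\langle O_u\rangle\le Ct\big(sL_0/L+\pi(u)L^d\big).\tag{D4}$$
If $L>jt$, sum over all sites within reach. Otherwise, cut the path at the multiples of $L/j$ and at every $L$-th jump. Each of the at most $3jt/L$ pieces lies in one time slab, within the $3^d$ cubes of side $L$ around its start. The path is therefore covered by one of at most $e^{Cjt/L}$ deterministic sets, each of length at most $CL^dt$. Summing (D3) over these sets and applying Jensen's inequality proves (D4).

For $u\ge h_s$, put $y=\pi(u)/\pi(h_s)\le e^{-h(u-h_s)/2}$ and choose $L=\lceil sL_0y^{-1/(d+1)}\rceil$. Then $\langle O_u\rangle\le Cty^{1/(d+1)}$. Integrating over $u$, the maximum of $H_t$ over these paths has mean at most $tv(h_s+C/h)$.

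The probability of making exactly $jt$ jumps is at most $e^{-t\mathcal I_\lambda(j)}$, where $\mathcal I_\lambda(j)=j\log(j/\lambda)-j+\lambda$. Let $e^{Y_n}$ be the contribution to $Z_t$ of paths with $n$ jumps. We use
$$\Big\langle\log\sum_ne^{Y_n}\Big\rangle\le\sqrt t\,\log\sum_n\big\langle e^{Y_n/\sqrt t}\big\rangle$$
together with (G1). Letting $t\to\infty$,
$$c(\lambda)\le\sup_{s\ge0}\big[vh_{\max(s,s_0)}+Cv/h-\mathcal I_\lambda(sj_0)\big],\tag{D5}$$
where $C$ does not depend on $s_0$.

We have $\mathcal I_\lambda(j)\ge j$ for $j\ge e^2\lambda$. With (D1), this has three consequences.

- For $\lambda\le2\lambda_\infty$ we get $c(\lambda)\le Cvh$, which is Eq. (5).
- In the same range, paths with more than $2e^2\lambda_\infty t$ jumps contribute a negative growth rate.
- For $\lambda\le Kvh$ with $K$ fixed, we get $c(\lambda)\le v(h+o(1))$, by treating $s\le(\log\tau)^2$ and $s>(\log\tau)^2$ separately.

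### 3. Small diffusion

Suppose $\lambda\le j_0(\log\tau)^{-K}$, and take $s_0=K^{-1/2}$. For $s\le s_0$, the bracket in (D5) is at most
$$vh+\frac vh\Big(C-\frac d4\log K\Big).$$
For $s\ge s_0$ we have $\mathcal I_\lambda(sj_0)\ge\kappa Ks\,v/h$ and $h_s\le h+ds/h$. The bracket is then at most
$$vh+\frac vh\Big(C-\frac{\kappa K-d}{\sqrt K}\Big).$$
For a large fixed $K$, both bounds lie strictly below (D2). No such $\lambda$ is optimal.

### 4. Large diffusion

Let $\lambda\le2\lambda_\infty$. Repeat the trace argument leading to (C5), now for the time $\kappa\lambda^2/v^2$, dropping the constraint on the endpoint and using (A5). This gives
$$\langle\mu_\Lambda^\lambda(\nu(\cdot,s))\rangle\le\frac{Cv^2}\lambda\log(C|\Lambda|).$$

Cut $[0,t]$ into $n$ slabs of length $\tau^2$. For a path with at most $2e^2\lambda_\infty t$ jumps, record its position at each cut and its number $R_k$ of jumps in each slab. There are at most $\tau^{Cn}$ records, and $\sum_k\log(2R_k+1)\le Cn\log\tau$ for each of them.

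The contribution of one record is bounded by (A3), with boxes of radii $R_k$. By (A4), the exponent is a supremum of affine functionals with variances at most $\sigma^2t$. Taking the maximum over records with (G1) gives
$$c(\lambda)\le\frac{Cv^2\log\tau}\lambda+\frac{C\sqrt{\log\tau}}\tau\le\frac{C'(vh)^2}\lambda .$$
This is at most $vh/2$ when $Kvh\le\lambda\le2\lambda_\infty$ and $K$ is large. For $\lambda\ge2\lambda_\infty$, monotonicity of $\bar c$ and Proposition 2 give
$$c(\lambda)\le\bar c(2\lambda_\infty)=c(2\lambda_\infty)\le vh/2 .$$

By (D2) and continuity, $c$ attains its maximum, and does so only in $[j_0(\log\tau)^{-K},Kvh]$. The maximal value is $v(h+o(1))$. After enlarging $K$, this is Eq. (3). ∎
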